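\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\T{\mathcal T}
\def\la{\lambda}
\def\ep{\varepsilon}
\def\wh{\widehat}
\def\loc{\mathrm{loc}}

\begin{document}

\title{Root subspaces, prescribed eigenvalues, and the resolvent set of indefinite Sturm-Liouville operators}
\author{Claude}
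\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Root subspaces of isolated and embedded eigenvalues are found for $J$-self-adjoint couplings with arbitrary finite deficiency indices. All point spectra of such operators with nonempty resolvent set are described and, for indices $(2,2)$, so are all possible distributions of algebraic multiplicities. The latter problem is also solved for the operators $(\sgn x)(-d^2/dx^2+q)$ with semi-bounded $-d^2/dx^2+q$. Without semi-boundedness, a sharp condition is obtained under which the eigenvalues can be prescribed. The resolvent set is shown to be nonempty whenever the weight keeps its sign near each endpoint.
\end{abstract}

MSC-classes: 47E05, 34B24, 34A55 (Primary) 47B50, 47A10, 30H10 (Secondary)

\section{Introduction}

Fix a separable complex Hilbert space $H$ and an operator $J=J^*=J^{-1}$ in it, and put $[f,g]:=(Jf,g)$. An operator $T$ is $J$-self-adjoint if $JT$ is self-adjoint. We write $T\in\T_n$ if, in addition, the symmetric operator $T\cap T^*$ is densely defined, is simple, and has deficiency indices $(2n,2n)$, $n\in\N$.

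The guiding example is the operator
\begin{equation}\label{e A}
A=\frac1r\Bigl(-\frac d{dx}p\frac d{dx}+q\Bigr)\quad\text{in}\quad L^2((a,b),|r|dx),
\end{equation}
where $1/p,q,r\in L^1_{\loc}(a,b)$ are real, $p>0$ and $r\ne0$ a.e., and $J$ is multiplication by $\sgn r$. Separated self-adjoint boundary conditions are imposed where they are needed. If $r$ has $n$ turning points, then $A\in\T_n$.

Our subject is the \emph{multiplicity function}
\[
\kappa_T(\la):=\sup_k\dim\ker(T-\la)^k\in\{0,1,\dots,\infty\},\qquad\la\in\C .
\]
Karabash \cite[Theorems 3.1 and 3.3]{K} computed $\kappa_T(\la)$ at any given point for $T\in\T_1$, in terms of two Weyl functions. This local answer does not tell how large the point spectrum can be or which multiplicities can occur together. Other work concerns mostly isolated eigenvalues. Nonreal eigenvalues can accumulate at a real point \cite{KT,LS}, and restrictions on such points are given in \cite{BP,BSTT}. For singular problems, the inequality $\rho(A)\neq\emptyset$ has been proved under semi-boundedness assumptions \cite{KK,BP,K} or under conditions on the coefficients at the turning point \cite{KM,K}; see \cite[Sections 1 and 3.3]{K} for a discussion of this question.

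In Section \ref{s root}, the theorem of \cite{K} is extended to all the classes $\T_n$. A single formula gives every subspace $\ker(T-\la)^k$, and hence the whole Jordan structure.

In Section \ref{s inv}, the global problem is solved for operators with $\rho(T)\ne\emptyset$. \emph{The point spectra of the operators in $\T_n$ are exactly the unions of a symmetric Blaschke sequence and countably many Carleson subsets of $\R$} (Theorem \ref{t sets}). For the class $\T_1$ of \cite{K}, Theorem \ref{t main} gives necessary and sufficient conditions for a function to be a multiplicity function.

Section \ref{s SL} deals with differential operators. We prove that $\rho(A)\ne\emptyset$ as soon as $r$ keeps its sign near each endpoint. Then we find all multiplicity functions of the operators $(\sgn x)L$, where $L=-d^2/dx^2+q$ is bounded below (Theorem \ref{t sb}). For instance, the point spectrum can be the ternary Cantor set, with every eigenvalue of infinite algebraic multiplicity. For general $L$, a further restriction can arise only when the nonreal spectrum is unbounded. Theorem \ref{t gen} determines the rate of approach to $\R$ that removes this restriction. What remains open is stated in Section \ref{s disc}.

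The method combines the functional model of \cite{K} with Hardy spaces and the Gelfand-Levitan theorem. Countable unions of Carleson sets appeared as point spectra in Makarov's work \cite{Mak} on nuclear perturbations of unitary operators. Relations with this and other earlier work are given in Remarks \ref{r root}, \ref{r Mak} and \ref{r SL}. The classical facts (F1)--(F4) used below are stated in the Appendix.

\medskip
\textbf{Notation.} $H^p$ is the Hardy space in the upper half-plane $\C_+$, and $\sqrt z$ is the principal branch. We put $x^\pm:=\max\{\pm x,0\}$ and $\log^\pm x:=(\log x)^\pm$. The letter $C$ stands for various constants, and $|I|$ is the length of an interval $I$. For a positive measure $\mu$ on $\R$ with $\int(1+t^2)^{-1}d\mu<\infty$ and for $\la\in\R$, let
\[
U_k^\mu(\la):=\int_\R\frac{d\mu(t)}{|t-\la|^{2k}},\qquad
\ord_\mu(\la):=\sup\{k\in\N:\ U_k^\mu(\la)<\infty\},
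\]
where $\sup\emptyset:=0$. This order depends only on the part of $\mu$ near $\la$. A function $\omega\ge0$ is identified with the measure $\omega\,dt$. A \emph{step function} is a positive function that is constant on each interval $[j,j+1)$, $j\in\mathbb Z$.

\section{Root subspaces of $J$-self-adjoint couplings with finite deficiency indices}\label{s root}

\subsection{Preliminaries; the functional model}

Let $S$ be a simple densely defined symmetric operator with indices $(n,n)$, and let $\{\C^n,\Gamma_0,\Gamma_1\}$ be a boundary triplet for $S^*$. That is, $(\Gamma_0,\Gamma_1)$ maps $\dom S^*$ onto $\C^{2n}$ and Green's identity holds:
\[
(S^*f,g)-(f,S^*g)=(\Gamma_1f,\Gamma_0g)-(\Gamma_0f,\Gamma_1g).
\]
Put $S_0:=S^*|_{\ker\Gamma_0}$ and $\gamma(z):=(\Gamma_0|_{\ker(S^*-z)})^{-1}$. The Weyl function $M(z):=\Gamma_1\gamma(z)$ has the form
\[
M(z)=C_0+\int_\R\Bigl(\frac1{t-z}-\frac t{1+t^2}\Bigr)d\Sigma(t),\qquad C_0=C_0^*,
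\]
with a nonnegative $n\times n$ matrix measure $\Sigma$.

By \cite[Section 5]{DM} and \cite[Section 7]{MM}, we may assume that $S$ acts in $L^2(\R,d\Sigma)$ and that $S_0$ is multiplication by $t$. In this model, $f\in\dom S^*$ exactly when $tf-u\in L^2(\R,d\Sigma)$ for a (unique) $u\in\C^n$, and then
\begin{equation}\label{e model}
\Gamma_0f=u,\qquad S^*f=tf-u .
\end{equation}
Moreover, for every $f\in L^2(\R,d\Sigma)$ and nonreal $z$,
\[
\Gamma_1(S_0-z)^{-1}f=\wh f(z):=\int_\R\frac{d\Sigma(t)f(t)}{t-z}.
\]

Let $T\in\T_n$. By \cite[Proposition 2.2 and Theorem 2.4]{K}, $T\cap T^*=S_+\oplus S_-$, where $S_\pm$ acts in $\ker(J\mp I)$ and has indices $(n,n)$. For suitable triplets, $T$ is the restriction of $S_+^*\oplus S_-^*$ given by
\begin{equation}\label{e coupl}
\Gamma_0^+f_+=\Gamma_0^-f_-,\qquad\Gamma_1^+f_+=\Gamma_1^-f_- .
\end{equation}
Let $M_\pm$ and $\Sigma_\pm$ be the corresponding Weyl functions and measures, and put
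\[
\Phi:=M_+-M_- .
\]
For $n=1$, any two real constants and any two infinite measures with $\int(1+t^2)^{-1}d\Sigma_\pm<\infty$ arise in this way, from the model operator $\wh A$ of \cite{K}.

For nonreal $z$, conditions \eqref{e coupl} reduce the equation $(T-z)f=g$ to $\Phi(z)u=\wh g_-(z)-\wh g_+(z)$, where $u=\Gamma_0^\pm f_\pm$. So $z\in\rho(T)$ if and only if $\det\Phi(z)\ne0$. Since $\Phi(\bar z)=\Phi(z)^*$, we have $\rho(T)\neq\emptyset$ if and only if $\det\Phi\not\equiv0$ in $\C_+$.

\subsection{The Jordan structure at an arbitrary point}

\begin{thm}\label{t root}
Let $T\in\T_n$, $\la\in\C$, and $k\in\N$. Then $\ker(T-\la)^k$ is isomorphic to the space of pairs $(u,v)$ of $\C^n$-valued polynomials of degree less than $k$ that satisfy, for both signs, the following conditions:
\begin{description}
\item[(a)] $\displaystyle\int_{\R\setminus\{\la\}}\frac{(d\Sigma_\pm(t)u(t),u(t))}{|t-\la|^{2k}}<\infty$;
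\item[(b)] as $z=\la+iy$, $y\downarrow0$, the quotient $\displaystyle\frac{M_\pm(z)u(z)-v(z)}{(z-\la)^{k-1}}$ tends to a vector in $\ran\Sigma_\pm(\{\la\})$.
\end{description}
For $t\ne\la$, both components of the corresponding root vector equal $u(t)(t-\la)^{-k}$.
\end{thm}

\begin{proof}
Consider first one operator $S$ and put $\Delta:=\Sigma(\{\la\})$. With $f\in\ker(S^*-\la)^k$ we associate the chain $f_j:=(S^*-\la)^{k-1-j}f$, $-1\le j<k$, and the polynomials
\[
u(z):=\sum_{j=0}^{k-1}(z-\la)^ju_j,\quad u_j:=\Gamma_0f_j,\qquad v(z):=\sum_{j=0}^{k-1}(z-\la)^j\Gamma_1f_j .
\]
The vector $g=\sum_{j=0}^{k-1}(z-\la)^jf_j$ satisfies $(S^*-z)g=-(z-\la)^kf$. Hence $g=\gamma(z)u(z)-(z-\la)^k(S_0-z)^{-1}f$ for nonreal $z$. Applying $\Gamma_1$, we get
\begin{equation}\label{e key}
M(z)u(z)-v(z)=(z-\la)^k\wh f(z).
\end{equation}
By dominated convergence, $(z-\la)\wh f(z)\to-\Delta f(\la)$. So (b) holds, with the limit $-\Delta f(\la)$. By \eqref{e model},
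\begin{equation}\label{e rec}
f_{j-1}=(t-\la)f_j-u_j,\qquad0\le j<k .
\end{equation}
Since $f_{-1}=0$, this gives $f(t)=u(t)(t-\la)^{-k}$ for $t\neq\la$, and (a) follows. We also see that $(u,v)$ determines $f$.

Conversely, let $u$ satisfy (a) and $\Delta u(\la)=0$, and let $\xi\in\C^n$. Put $f(t)=u(t)(t-\la)^{-k}$ for $t\ne\la$ and $f(\la)=\xi$. Starting from $f_{k-1}=f$, define $f_j$ by \eqref{e rec}. These functions are locally square integrable and are $O(1/t)$ at infinity, so they belong to $L^2(\R,d\Sigma)$. Also, $f_{-1}=-u(\la)\chi_{\{\la\}}$ is the zero vector. Thus $f\in\ker(S^*-\la)^k$, and its first polynomial is $u$.

Now let $(u,v)$ satisfy (a) and (b). Since $(z-\la)M(z)\to-\Delta$, condition (b) implies $\Delta u(\la)=0$. Choose $\xi$ so that the limit in (b) is $-\Delta\xi$. The second polynomial $\tilde v$ of the vector $f$ just constructed satisfies $(v-\tilde v)(\la+iy)=o(y^{k-1})$. Therefore $\tilde v=v$.

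Finally, by \eqref{e coupl}, $f_+\oplus f_-\in\ker(T-\la)^k$ exactly when $f_\pm\in\ker(S_\pm^*-\la)^k$ and the two pairs of polynomials coincide.
\end{proof}

\begin{cor}\label{c mult}
\begin{description}
\item[(i)] If $\rho(T)\ne\emptyset$ and $\la\notin\R$, then $\kappa_T(\la)$ is the multiplicity of $\la$ as a zero of $\det\Phi$.
\item[(ii)] Let $n=1$, and let $\la\in\R$ be an atom of neither $\Sigma_+$ nor $\Sigma_-$. Then $\kappa_T(\la)\ge k$ if and only if
\begin{equation}\label{e crit}
\ord_{\Sigma_++\Sigma_-}(\la)\ge k\qquad\text{and}\qquad\Phi(\la+iy)=o(y^{k-1}),\quad y\downarrow0 .
\end{equation}
In this case, $\ker(T-\la)^k$ contains a vector with $u\equiv1$.
\end{description}
\end{cor}

\begin{proof}
\textbf{(i)} The conditions say that $v$ is the Taylor polynomial of $M_+u$ and that $\Phi u=O((z-\la)^k)$. If $\mathrm{diag}((z-\la)^{d_i})$ is the local Smith form of $\Phi$, such $u$ form a space of dimension $\sum_i\min\{k,d_i\}$.

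\textbf{(ii)} Here $u$ determines $v$, so $\dim\ker(T-\la)\le1$. Hence $\kappa_T(\la)\ge k$ means that (a) and (b) hold for a pair with $u(\la)\ne0$. This implies \eqref{e crit}. Conversely, under the first condition in \eqref{e crit}, the construction above gives $f_\pm\in\ker(S_\pm^*-\la)^k$ with polynomials $(1,v_\pm)$, and $M_\pm-v_\pm=o(y^{k-1})$. The second condition forces $v_+=v_-$.
\end{proof}

\begin{rem}\label{r root}
For $n=1$, the dimensions in Theorem \ref{t root} are those listed case by case in \cite[Theorem 3.3]{K}. In particular, Corollary \ref{c mult} (ii) is due to Karabash, and so is the idea of solving \eqref{e rec} in the model. Encoding chains by vector polynomials is classical for analytic operator functions; see \cite{BL} for generalized Nevanlinna functions.
\end{rem}

\section{All possible point spectra and multiplicity functions}\label{s inv}

\subsection{The description}

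We call $\omega\ge0$ a \emph{Szeg\H o weight} if $\omega\in L^1(\R)$ and $\log\omega\in L^1_{\loc}(\R)$. A compact set $E\subset\R$ is a \emph{Carleson set} if $\int_\R\log^-\dist(t,E)\,dt<\infty$. Equivalently, $E$ has measure zero and $\sum|I|\log(1/|I|)<\infty$, where $I$ runs over its bounded complementary intervals. Finite unions and closed subsets of Carleson sets are Carleson sets. A countable union of Carleson sets is called a \emph{$\sigma$-Carleson set}.

\begin{defn}
A function $\kappa:\C\to\{0,1,\dots,\infty\}$ is \emph{admissible} if
\begin{description}
\item[(A1)] $\kappa(\bar\la)=\kappa(\la)$ and $\displaystyle\sum_{\la\in\C_+}\kappa(\la)\frac{\im\la}{1+|\la|^2}<\infty$;
\item[(A2)] there is a Szeg\H o weight $\omega$ such that $\kappa(\la)=\ord_\omega(\la)$ for all $\la\in\R$.
\end{description}
\end{defn}

The next two theorems are the main results of this section.

\begin{thm}\label{t main}
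A function $\kappa$ is the multiplicity function of an operator $T\in\T_1$ with $\rho(T)\ne\emptyset$ if and only if $\kappa$ is admissible.
\end{thm}

\begin{thm}\label{t sets}
\begin{description}
\item[(i)] Let $n\in\N$. A set $\Lambda\subset\C$ is the point spectrum of an operator $T\in\T_n$ with $\rho(T)\neq\emptyset$ if and only if $\chi_\Lambda$ satisfies (A1) and $\Lambda\cap\R$ is a $\sigma$-Carleson set.
\item[(ii)] Let $E_\infty$ be a $\sigma$-Carleson set, let $\la_1,\la_2,\dots$ be finitely or countably many distinct points of $\R\setminus E_\infty$, and let $k_i\in\N$. The function equal to $\infty$ on $E_\infty$, to $k_i$ at $\la_i$, and to $0$ elsewhere on $\R$ satisfies (A2).
\end{description}
\end{thm}

We first prove three lemmas. The theorems are proved in Subsection \ref{ss proofs}.

\subsection{Weights and boundary zeros}

\begin{lem}\label{l weights}
\begin{description}
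\item[(i)] If $\omega$ is a Szeg\H o weight, then $\{\ord_\omega\ge1\}$ is a $\sigma$-Carleson set.
\item[(ii)] Let $E$ be a $\sigma$-Carleson set and $\mu$ a finite measure with $\mu(E)=0$. Then there is a Szeg\H o weight $\omega$ such that $\ord_\omega=\ord_\mu$ on $E$ and $\ord_\omega=0$ on $\R\setminus E$.
\end{description}
\end{lem}

\begin{proof}
\textbf{(i)} The set $\{\la\in[-m,m]:U_1^\omega(\la)\le m\}$ is closed by Fatou's lemma. It has measure zero, since $U_1^\omega=\infty$ at each Lebesgue point where $\omega>0$. For a bounded complementary interval $I$ we have $\int_I\omega\le m|I|^2$. Jensen's inequality gives
\[
|I|\log(1/|I|)\le|I|\log m+\int_I\log^-\omega ,
\]
and it remains to sum over $I$.

\textbf{(ii)} Write $E=\bigcup E_m$ with increasing Carleson sets $E_m$. The weight will be a sum of three parts.

The first part makes the logarithm integrable. Choose $\delta_m\in(0,1)$ so that $m\int\log^-(\dist(t,E_m)/\delta_m)\,dt\le2^{-m}$, and put
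\[
\omega_0(t):=\frac1{1+t^2}\prod_m\min\bigl\{1,\dist(t,E_m)/\delta_m\bigr\}^m .
\]
This is a Szeg\H o weight of infinite order at each point of $E$. For a bounded interval $I$, the probability density $e_I:=\omega_0\chi_I/\int_I\omega_0$ also has infinite order on $E$.

The second part makes the order zero outside $E$. For each $m$, take a partition of $\R\setminus E_m$ into bounded intervals $I$, locally finite in $\R\setminus E_m$, such that
\[
\sum_I|I|^2\exp\bigl(1/\dist(I,E_m)\bigr)\le2^{-m}.
\]
This is possible because cutting an interval into $N$ equal parts divides its contribution by at least $N$. Put $\omega_m':=\sum_I|I|^2e_I$. Then $\int\omega'_m\le2^{-m}$, and $U_k^{\omega'_m}\le(2k)!\,2^{-m}$ on $E_m$. On $E\setminus E_m$ all $U_k^{\omega_m'}$ are finite, by local finiteness. On $\R\setminus E_m$ we have $U_1^{\omega_m'}\ge1$. Hence $\sum_m\omega_m'$ has order $\infty$ on $E$ and order $0$ outside $E$.

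The third part imitates $\mu$. By inner regularity, $\mu=\sum\mu_m$, where $\mu_m$ is carried by a compact set $K_m$ disjoint from $E$. Cover $K_m$ by finitely many disjoint bounded intervals $I$ with $0<|I|\le\frac12\dist(K_m,E_m)$, and put $\omega_m'':=\sum_I\mu_m(I)e_I$. Both $U_k^{\mu_m}$ and $U_k^{\omega_m''}$ are finite on $E$, and
\[
4^{-k}U_k^{\mu_m}\le U_k^{\omega_m''}\le4^kU_k^{\mu_m}\quad\text{on }E_m .
\]
A point of $E$ lies in all but finitely many $E_m$. Therefore $\sum_m\omega_m''$ and $\mu$ have the same order on $E$.

Thus $\omega:=\omega_0+\sum_m(\omega_m'+\omega_m'')$ has the required properties.
\end{proof}

\begin{lem}\label{l H2}
For every $f\in L^2(\R,d\Sigma)$, the function $h:=(M+i)^{-1}\wh f$ belongs to the $\C^n$-valued space $H^2$.
\end{lem}

\begin{proof}
For $z\in\C_+$, put $g(z):=(S_0-z)^{-1}f-\gamma(z)h(z)$. Then $(S^*-z)g=f$, $\Gamma_0g=-h$, and $\Gamma_1g=ih$. Green's identity yields
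\[
\im(g(z),f)=\im z\,\|g(z)\|^2+|h(z)|^2 .
\]
In particular, $\|g(z)\|\le\|f\|/\im z$. So $|h|^2$ has a harmonic majorant that does not exceed $\|f\|^2/\im z$, and (F1) applies.
\end{proof}

In all constructions below, $\Phi$ is chosen first and the measures are
\begin{equation}\label{e Spm}
d\Sigma_\pm=\bigl(\pi^{-1}(\im\Phi(t))^\pm+\omega_1(t)\bigr)dt,\qquad\omega_1\ge0 .
\end{equation}
The common term $\omega_1$ does not affect $\Phi$, but it limits the lengths of Jordan chains.

\begin{lem}\label{l match}
Let $T\in\T_1$ satisfy \eqref{e Spm} and let $\Phi=\Phi_*G$ with $G\in H^\infty$. Let $\omega$ be a Szeg\H o weight. Suppose that, near a point $\la\in\R$, the function $\Phi_*$ is bounded and the inequalities $C^{-1}\omega\le\omega_1\le C\omega$ and $|G|\le C\omega$ hold a.e. Then $\kappa_T(\la)=\ord_\omega(\la)$.
\end{lem}

\begin{proof}
Clearly $\ord_{\Sigma_++\Sigma_-}(\la)=\ord_\omega(\la)$. If this number is at least $k$, then $G(t)(t-\la)^{-k}\in L^2(\R)$. By (F2), $\Phi(\la+iy)=O(y^{k-1/2})$. Now apply Corollary \ref{c mult} (ii).
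\end{proof}

\subsection{Proofs of the theorems}\label{ss proofs}

\begin{proof}[Proof of necessity in Theorem \ref{t sets} (i)]
In $\C_+$, put
\[
X:=(M_-+i)^{-1}-(M_++i)^{-1}=(M_-+i)^{-1}\Phi\,(M_++i)^{-1},\qquad D:=\det X .
\]
Since $\|(M_\pm+i)^{-1}\|\le1$, $D$ is a nonzero function in $H^\infty$ with the same zeros as $\det\Phi$. By Corollary \ref{c mult} (i), $\kappa_T$ satisfies (A1).

Let $\la\in E:=\sigma_p(T)\cap\R$, and let $f_+\oplus f_-$ be an eigenvector with the constant pair $(u,v)\neq0$. By Green's identity, the scalar product of $u$ and $v$ is real. Hence $\xi:=v+iu\ne0$. Formula \eqref{e key} gives
\[
u-(M_\pm+i)^{-1}\xi=(z-\la)h_\pm,\qquad h_\pm:=(M_\pm+i)^{-1}\wh f_\pm\in H^2 .
\]
Consequently $|D|\,|\xi|\le2^{n-1}|X\xi|=2^{n-1}|z-\la|\,|h_+-h_-|$. So the Szeg\H o weight $|D(t)|^2(1+t^2)^{-1}$ has positive order at $\la$. By Lemma \ref{l weights} (i), $E$ is contained in a $\sigma$-Carleson set.

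It remains to show that $E$ is a countable union of closed sets. Let $\{e_j\}$ be an orthonormal basis of $H$. Then $E$ is the union over $j,m\in\N$ of the sets
\[
\{\la\in\R:\ Tf=\la f\ \text{ for some $f$ with }\|f\|\le1,\ |(f,e_j)|\ge1/m\}.
\]
These sets are closed, since the unit ball is weakly compact and the graph of $T$ is weakly closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t main}]
\emph{Necessity.} We already know that (A1) holds and that $E=\sigma_p(T)\cap\R$ is a $\sigma$-Carleson set.

For $s\in\R$, the triplets $\{\C,s\Gamma_0^\pm-\Gamma_1^\pm,\Gamma_0^\pm\}$ define the same operator $T$. Their Weyl functions are $(s-M_\pm)^{-1}$; let $\Sigma_\pm^s$ be the corresponding measures. Since $\int_\R\im(s-M_\pm(z))^{-1}ds=\pi$ for all $z\in\C_+$, the average $\int_\R\Sigma_\pm^s\,ds$ is Lebesgue measure. Hence $\Sigma_\pm^s(E)=0$ for a.e. $s$. After a change of triplets, we may assume that $\Sigma_\pm(E)=0$.

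Define $D$ as above, for the new triplets, and put
\[
d\mu:=(1+t^2)^{-1}\bigl(d\Sigma_++d\Sigma_-+|D(t)|^2dt\bigr).
\]
Then $\mu$ is finite and $\mu(E)=0$. By Lemma \ref{l weights} (ii), it suffices to prove that $\kappa_T(\la)=\ord_\mu(\la)$ for $\la\in E$. Such a point is not an atom of $\Sigma_\pm$, so Corollary \ref{c mult} (ii) applies.

Let $\kappa_T(\la)\ge k$. For the root vector with $u\equiv1$, \eqref{e key} gives $\Phi=(z-\la)^k(\wh f_+-\wh f_-)$. Therefore $|D|\le|z-\la|^k(|h_+|+|h_-|)$, where $h_\pm=(M_\pm+i)^{-1}\wh f_\pm\in H^2$. Together with \eqref{e crit}, this yields $\ord_\mu(\la)\ge k$.

Conversely, let $\ord_\mu(\la)\ge k\ge1$. Then $M_\pm(\la+iy)$ stay bounded as $y\downarrow0$, and $D(\la+iy)=O(y^{k-1/2})$ by (F2). Thus \eqref{e crit} holds, and $\kappa_T(\la)\ge k$.

\emph{Sufficiency.} Let $\kappa$ be admissible, with the weight $\omega$. For a step function $\ep$, put
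\begin{equation}\label{e outer}
\psi:=\log^+(\ep/\omega),\qquad O_\psi(z):=\exp\Bigl(\frac i\pi\int_\R\frac{\psi(t)\,dt}{t-z}\Bigr).
\end{equation}
By dominated convergence, the choice of $\ep$ can make the integrals $\int_j^{j+1}\psi$ as small as we please. Take $\ep$ so that $\psi\in L^1(\R)$. Then $|O_\psi|\le1$ in $\C_+$, and $|O_\psi|=e^{-\psi}\le\omega/\ep$ a.e. on $\R$.

Let $B$ be a Blaschke product having a zero of multiplicity $\kappa(\la)$ at each $\la\in\C_+$, and let $\Phi:=BO_\psi$. Let $\omega_1$ be $\omega$ times the step function for which $\int_j^{j+1}\omega_1=1$ for all $j$. The measures \eqref{e Spm} are infinite, and $\int(1+t^2)^{-1}d\Sigma_\pm<\infty$. As $\Phi$ is bounded, $\im\Phi$ is the Poisson integral of its boundary values. So the real constants in $M_\pm$ can be chosen to give $M_+-M_-=\Phi$. The resulting operator $T\in\T_1$ has $\rho(T)\ne\emptyset$. By Corollary \ref{c mult} (i) and Lemma \ref{l match}, $\kappa_T=\kappa$.
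\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t sets}]
\textbf{(ii)} Write $E_\infty=\bigcup E_i$ with increasing Carleson sets $E_i$. Put $E:=E_\infty\cup\{\la_1,\la_2,\dots\}$ and $K_i:=E_i\cup\{\la_1,\dots,\la_{i-1}\}$. Choose points $s_{il}\notin E$, $l\in\N$, with $|s_{il}-\la_i|\le2^{-l}\min\{1,\dist(\la_i,K_i)\}$. The measure
\[
\mu_i:=c_i\sum_l|s_{il}-\la_i|^{2k_i+2}\delta_{s_{il}}
\]
has order $k_i$ at $\la_i$ and infinite order at the other points of $E$. Take $c_i>0$ so small that $\mu_i(\R)\le2^{-i}$ and $U_k^{\mu_i}\le2^{-i}$ on $K_i$ for $k\le i$. Then $\mu=\sum\mu_i$ has the required order on $E$, and Lemma \ref{l weights} (ii) applies.

\textbf{(i)} By (ii) and Theorem \ref{t main}, there are $T_1,T_0\in\T_1$ with nonempty resolvent sets such that $\sigma_p(T_1)=\Lambda$ and $\sigma_p(T_0)=\emptyset$. Note that $\C\setminus\R\subset\rho(T_0)$. The orthogonal sum of $T_1$ and $n-1$ copies of $T_0$ proves sufficiency.
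\end{proof}

\begin{rem}\label{r Mak}
\textbf{(1)} Makarov \cite{Mak} proved that the unimodular point spectra of nuclear perturbations of unitary operators are the countable unions of Carleson sets; see \cite{BKL} for related rank one examples. Via the Cayley transform, the necessity of the condition on $\Lambda\cap\R$ in Theorem \ref{t sets} (i) is essentially his result. What is added here is the realization within $\T_n$ and the exact description of multiplicities.

\textbf{(2)} Outer functions built from distances to closed sets go back to Carleson \cite{C}. The averaging over $s$ is the usual spectral averaging, as in \cite{SW}.
\end{rem}

\section{The Sturm-Liouville case}\label{s SL}

\subsection{Non-emptiness of the resolvent set}

\begin{thm}\label{t res}
Let $A$ be the operator \eqref{e A}. Assume that $r$ is a.e. of constant sign on $(a,\alpha)$ and on $(\beta,b)$ for some $a<\alpha<\beta<b$. Then $i\tau\in\rho(A)$ for all real $\tau$ with $|\tau|$ large enough.
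\end{thm}

If $r$ has $n$ turning points, then $A\cap A^*$ is defined by the conditions $y=py'=0$ at these points. It is an orthogonal sum of $n+1$ simple symmetric operators (see \cite[Remark 2.7]{K}), and $A\in\T_n$. So the necessary conditions of Section \ref{s inv} apply to $A$ with no further assumptions on the coefficients.

\begin{lem}\label{l tail}
Let $\Sigma$ be the spectral measure of the problem $-(py')'+qy=t|r|y$ on $(\beta,b)$, with the Dirichlet or the Neumann condition at $\beta$. Then $\int_{-\infty}^0|t|^jd\Sigma<\infty$ for all $j\ge0$.
\end{lem}

\begin{proof}
Let $\phi(x,t)$ be the solution with $(\phi,p\phi')(\beta)=(0,1)$ or $(1,0)$, respectively. Then
\[
\phi(x,t)=\phi(x,0)-t\int_\beta^xK(x,\xi)\phi(\xi,t)|r(\xi)|\,d\xi ,
\]
where $K(\cdot,\xi)$ is the solution for $t=0$ with the data $(0,1)$ at $\xi$. If $\delta$ is small, then $\phi(x,0)>0$ and $K(x,\xi)>0$ for $\beta\le\xi<x\le\beta+\delta$. By iteration, $F(t):=\int_\beta^{\beta+\delta}\phi(x,t)|r|\,dx$ is a power series in $-t$ whose coefficients are all strictly positive. By Parseval's identity, $F\in L^2(\R,d\Sigma)$.
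\end{proof}

\begin{proof}[Proof of Theorem \ref{t res}]
For nonreal $z$, let $\psi_a$ and $\psi_b$ be the Weyl solutions of $-(py')'+qy=zry$ at $a$ and $b$. Let $M$ be the Dirichlet Weyl function of the problem in Lemma \ref{l tail}. Then $(p\psi_b'/\psi_b)(\beta)=M(\pm z)$, where $\pm$ is the sign of $r$ near $b$. For $|\tau|\ge1$, the lemma gives
\[
\re M(i\tau)=C_0+\int_\R\Bigl(\frac t{t^2+\tau^2}-\frac t{1+t^2}\Bigr)d\Sigma\le C_0+\Sigma((-\infty,0))<\infty .
\]
By reflection, the real part of $-(p\psi_a'/\psi_a)(\alpha)$ at $z=i\tau$ is bounded above too.

Suppose that $Ay_\tau=i\tau y_\tau$ along a sequence $|\tau|\to\infty$, with $\max_{[\alpha,\beta]}|y_\tau|=1$. Multiply the equation by $r\bar y_\tau$, integrate, and take real parts:
\[
\int_\alpha^\beta\bigl(p|y_\tau'|^2+q|y_\tau|^2\bigr)dx=\re\,(py_\tau'\bar y_\tau)\big|_\alpha^\beta\le C .
\]
So $\int_\alpha^\beta p|y_\tau'|^2$ is bounded. Since $1/p$ is integrable, the functions $y_\tau$ are equicontinuous on $[\alpha,\beta]$. A subsequence converges uniformly to some $y\not\equiv0$.

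Let $\varphi$ be absolutely continuous, with $\varphi(\alpha)=\varphi(\beta)=0$ and $\int_\alpha^\beta p|\varphi'|^2<\infty$. Then
\[
i\tau\int_\alpha^\beta ry_\tau\varphi\,dx=\int_\alpha^\beta(py_\tau'\varphi'+qy_\tau\varphi)\,dx=O(1),
\]
whence $\int_\alpha^\beta ry\varphi\,dx=0$. Such $\varphi$ are uniformly dense among the continuous functions vanishing at $\alpha$ and $\beta$ (take piecewise linear functions of $\int^x1/p$). So $ry=0$ a.e., a contradiction.

Thus $\psi_a$ and $\psi_b$ are linearly independent for $z=i\tau$ with large $|\tau|$. Let $g\in L^2((a,b),|r|dx)$. Solve the self-adjoint Dirichlet problems on $(a,\alpha)$ and $(\beta,b)$ with the right-hand side $g$, and continue the results to solutions $y_a$, $y_b$ of $-(py')'+qy-i\tau ry=rg$ on $(a,b)$. Then $y_a-y_b=c_1\psi_a+c_2\psi_b$, and $y_a-c_1\psi_a=y_b+c_2\psi_b$ belongs to $\dom A$. Hence the closed operator $A-i\tau$ is bijective.
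\end{proof}

\subsection{Multiplicity functions of the operators $(\sgn x)(-d^2/dx^2+q)$}

From now on, a \emph{potential} is a real function $q\in L^1_{\loc}(\R)$ for which $L_q=-d^2/dx^2+q$ is in the limit point case at $\pm\infty$. Put $A_q:=(\sgn x)L_q$. By Theorems \ref{t main} and \ref{t res}, $\kappa_{A_q}$ is admissible.

\begin{thm}\label{t sb}
A function $\kappa$ equals $\kappa_{A_q}$ for a potential $q$ with $L_q$ bounded below if and only if $\kappa$ is admissible and
\begin{description}
\item[(A3)] for some $R>0$, the set $\{\la:|\la|>R,\ \kappa(\la)\ne0\}$ is an at most countable subset of $\R$, and $\kappa=1$ on it.
\end{description}
\end{thm}

By a \emph{gauge} we mean a positive function $W$ on $(0,\infty)$ such that $W(t)/\sqrt t$ is nondecreasing. We set $W(0):=0$.

\begin{thm}\label{t gen}
For a gauge $W$, the following statements are equivalent:
\begin{description}
\item[(i)] every admissible $\kappa$ with
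\begin{equation}\label{e decay}
\sum_{\la\in\C_+}\kappa(\la)\,e^{W(|\la|)}\im\la<\infty
\end{equation}
equals $\kappa_{A_q}$ for some potential $q$;
\item[(ii)] $\int_1^\infty W(t)\,t^{-2}dt=\infty$.
\end{description}
\end{thm}

In particular, every admissible $\kappa$ whose nonreal support is bounded is realized by some $A_q$. Taking $W(t)=t$, we also see that the nonreal eigenvalues of $A_q$ can accumulate at every real point.

\subsection{Construction of potentials}

In this subsection we use the triplets $\Gamma_0^\pm y=y(\pm0)$, $\Gamma_1^\pm y=y'(\pm0)$. Then $M_+$ is the Dirichlet Weyl function of $q$ on $\R_+$, and $-M_-(-z)$ is that of $q(-x)$ on $\R_+$. For $q=0$ and $z\in\C_+$,
\[
M_+^0=i\sqrt z,\quad M_-^0=\sqrt z,\quad\Phi_0=(i-1)\sqrt z,\quad d\Sigma^0_\pm=\pi^{-1}(\im\Phi_0)^\pm dt .
\]

\begin{prop}\label{p real}
Let $\Phi=\Phi_0G$, where $G\in H^\infty$ and
\begin{equation}\label{e G}
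\int_\R|t|^{1/2}|G(t)-1|\,dt<\infty .
\end{equation}
Define $\Sigma_\pm$ by \eqref{e Spm} with $\omega_1\in L^1(\R)$. Assume that
\begin{equation}\label{e wrong}
\int_{\R_-}e^{W(|t|)}d\Sigma_++\int_{\R_+}e^{W(t)}d\Sigma_-<\infty
\end{equation}
for a gauge $W$ with $\int_1^\infty W(t)t^{-2}dt=\infty$. Then there is a potential $q$ such that $A_q$ has the measures $\Sigma_\pm$ and $M_+-M_-=\Phi$.
\end{prop}

\begin{proof}
By \eqref{e G}, the measures $\Sigma_\pm-\Sigma_\pm^0$ have finite total variation. The divergence of the integral implies $W(t)/\sqrt t\to\infty$. So (F3) applies to $\Sigma_+$. It gives a function $q$ on $\R_+$ and an isometry $\mathcal F:L^2(\R_+)\to L^2(\R,d\Sigma_+)$.

Let us show that $\mathcal F$ is onto. Suppose that $\bar g\perp\ran\mathcal F$. Let $F(t)=\cos(x\sqrt t)$, $x>0$. By the Paley-Wiener theorem and (F3), the function $(F(t)-F(z))/(t-z)$ belongs to $\ran\mathcal F$. Hence, for $|\im z|\ge1$,
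\[
|F(z)\wh g(z)|=\Bigl|\int_\R\frac{Fg\,d\Sigma_+}{t-z}\Bigr|\le C|z|\,\Bigl\|\frac F{t+i}\Bigr\|_{L^2(\R,d\Sigma_+)},
\]
with $C$ independent of $x$. Given $s\ge1$, take $x=W(s)/(2\sqrt s)$. Then $F(t)^2\le e^{W(|t|)}$ for $t\le-s$, and $F(t)^2\le e^{W(s)}$ for $t\ge-s$. Also, $|F(-4s\pm i)|\ge\sinh W(s)$. By \eqref{e wrong},
\[
|\wh g(-4s\pm i)|\le Cs\,e^{-W(s)/2}.
\]
The function $\wh g(z)/z$ is bounded in each half-plane $\pm\im z\ge1$, and we see that its logarithmic integral over the boundary line diverges. So $\wh g\equiv0$, and $g=0$.

Thus $\mathcal F$ is unitary. Multiplication by $t$ is therefore unitarily equivalent to a self-adjoint realization of $-d^2/dx^2+q$ on $\R_+$ with $y(0)=0$. In the limit circle case, this realization would have discrete spectrum. Since $\Sigma_+$ is absolutely continuous, we are in the limit point case, and $\Sigma_+$ is the Dirichlet spectral measure.

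The same argument for the reflection of $\Sigma_-$ defines $q$ on $\R_-$. The asymptotic formula in (F3) fixes the additive constants:
\[
M_\pm(z)=M_\pm^0(z)+\int_\R\frac{d(\Sigma_\pm-\Sigma_\pm^0)}{t-z}.
\]
By \eqref{e G} and (F2), $\Phi-\Phi_0\in H^1$, and so
\[
M_+(z)-M_-(z)=\Phi_0(z)+\frac1\pi\int_\R\frac{\im(\Phi-\Phi_0)(t)}{t-z}\,dt=\Phi(z).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t gen}, (ii)$\Rightarrow$(i)]
Let $\omega$ be the weight in (A2). Let $\{z_j\}$ be the sequence in which each $\la\in\C_+$ occurs $\kappa(\la)$ times. Choose $\psi$ in \eqref{e outer}, and a product $\omega_1$ of $\omega$ and a step function, so that $\int e^{W(|t|)}(\psi+\omega_1)\,dt<\infty$. Put
\[
G(z):=e^{ic/(z+i)}\,O_\psi(z)\prod_j\frac{z-z_j}{z-\bar z_j},\qquad c:=2\sum_j\im z_j+\frac1\pi\int_\R\psi\,dt .
\]
It suffices to verify the assumptions of Proposition \ref{p real}. Indeed, Corollary \ref{c mult} (i) and Lemma \ref{l match} then give $\kappa_{A_q}=\kappa$.

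For $s\ge1$, let $G_s$ be the product of the factors with $|z_j|>s/2$ and of $O_{\psi_s}$, where $\psi_s:=\psi\chi_{\{|t|>s/2\}}$. Put
\[
c_s:=2\sum_{|z_j|>s/2}\im z_j+\frac1\pi\int_\R\psi_s\,dt\le Ce^{-W(s/2)}.
\]
We have $|1-\prod a_j|\le\sum|1-a_j|$ for $|a_j|\le1$, and $|1-e^{-\zeta}|\le|\zeta|$ for $\re\zeta\ge0$. Hence $|1-G_s(iy)|\le c_s/y$. Since $|G_s|\le1$, we also have $|1-G_s|^2\le2\re(1-G_s)$. By (F1),
\begin{equation}\label{e Gs}
\int_\R|1-G_s|^2dt\le2\pi c_s .
\end{equation}
Next, $\sum|z_j|\im z_j$ and $\int|t|\psi\,dt$ are finite. Expanding the remaining factors, we get, uniformly for real $|t|\ge s$,
\[
\log\frac{G(t)}{G_s(t)}=\frac{ic}t-\frac{i(c-c_s)}t+O(t^{-2})=O(s^{-2}).
\]
So $|G-1|\le|G_s-1|+Cs^{-2}$ on $Y_s:=\{s\le|t|\le2s\}$. By \eqref{e Gs}, the part of the integral \eqref{e G} over $Y_s$ is at most $C(sc_s^{1/2}+s^{-1/2})$. Summation over $s=2^l$ proves \eqref{e G}.

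The argument of $\Phi_0$ equals $3\pi/4$ on $\R_+$ and $5\pi/4$ on $\R_-$. Therefore $t\im\Phi(t)<0$ is possible only where $|G-1|>1/2$. By \eqref{e Gs}, for large $s$ such points fill a part of $Y_s$ of measure at most $Cc_s$. The integral of $|\Phi|$ over this part is at most $C\sqrt s\,e^{-W(s/2)}$. Hence \eqref{e wrong} holds for the gauge $\frac12W(t/4)$, whose integral also diverges.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{t sb}]
Now $t\im\Phi(t)$ has to be nonnegative for all large $|t|$. We take $G=G_1G_2$, where $G_1$ produces the eigenvalues in a disc and $G_2$ produces the others.

By Fubini's theorem, there is $R_1>R$ such that $\kappa(\pm R_1)=0$ and
\[
\int_{-R_1}^{R_1}(R_1^2-t^2)^{-1/2}\log^-\omega(t)\,dt<\infty .
\]
The map $z=R_1(\zeta+\zeta^{-1})/2$ takes the unit disc onto $\overline\C\setminus[-R_1,R_1]$, and $1-|\zeta|\le C|\im z|$ for $|z|\le R$. So the preimages of the nonreal points $\la$, repeated $\kappa(\la)$ times, form a Blaschke sequence symmetric with respect to $\R$. Let $g$ be the corresponding Blaschke product multiplied by the outer function with modulus $\min\{1,\omega(R_1\cos\theta)\}$ at $e^{i\theta}$, normalized by $g(0)>0$. By symmetry, $g>0$ on $(-1,1)$. Put
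\[
G_1(z):=\frac{g(\zeta)}{g(0)}\exp\Bigl(-\zeta\frac{g'(0)}{g(0)}\Bigr).
\]
This function is bounded, has the prescribed nonreal zeros, and equals $1+O(z^{-2})$ at infinity. It satisfies $|G_1|\le C\omega$ a.e. on $(-R_1,R_1)$, and it is analytic and positive on $\R\setminus[-R_1,R_1]$.

Let $\la_j$ be the points with $|\la_j|>R_1$ and $\kappa(\la_j)=1$. For $a_j>0$ with $\sum a_j\le1/4$, put
\[
b_j(z):=\frac1{\la_j-z}+\frac z{(z+i)^2},\qquad V(z):=\frac{1+i}2\sqrt z+\sum_ja_jb_j(z).
\]
In $\C_+$ we have $\im(\frac{1+i}2\sqrt z)\ge\frac12|z|^{1/2}$ and $|z(z+i)^{-2}|\le|z|^{1/2}$. So $\im V\ge\frac14|z|^{1/2}$. Let $N:=-1/V$ and $G_2:=\frac{1+i}2\sqrt z/V$. Then $\im N>0$, $|N|\le4|z|^{-1/2}$, $0<|G_2|\le3$, and
\[
|G_2(t)-1|\le4\sum_j\min\bigl\{1,\,a_j|t|^{-1/2}|b_j(t)|\bigr\}\quad\text{a.e. on }\R .
\]
Since $b_j(t)=O(t^{-2})$, dominated convergence allows us to take the $a_j$ so small that $G_2$ satisfies \eqref{e G}. Then $G=G_1G_2$ satisfies \eqref{e G} as well, and
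\[
\Phi=\Phi_0G=zG_1N .
\]
In particular, $t\im\Phi(t)\ge0$ for $|t|>R_1$. Take $\omega_1:=\omega\chi_{[-R_1-1,R_1+1]}$. Then $\supp\Sigma_+$ is bounded below and $\supp\Sigma_-$ is bounded above. Proposition \ref{p real}, with $W(t)=t$, gives a potential $q$. Both half-line Dirichlet operators are bounded below, and hence so is $L_q$.

It remains to compute $\kappa_{A_q}$. It equals $\kappa$ off $\R$ by Corollary \ref{c mult} (i), and on $(-R_1,R_1)$ by Lemma \ref{l match}. At $\pm R_1$ it vanishes, because $\ord_{\omega_1}(\pm R_1)=0$.

Let $\la$ be real with $|\la|>R_1$, and let $d\mu=\pi^{-1}\im N\,dt$ be the measure representing $N$. Near $\la$, the measure $\Sigma_++\Sigma_-$ is comparable with $\mu+\omega_1dt$. As $y\downarrow0$,
\[
\frac{\im N(\la+iy)}y\to U_1^\mu(\la),\qquad-iyV(\la+iy)\to\begin{cases}a_j,&\la=\la_j,\\0,&\la\notin\{\la_j\}.\end{cases}
\]
If $\la=\la_j$, then $N(\la+iy)\sim iy/a_j$ and $U_1^\mu(\la)<\infty$. Also $\ord_{\omega_1}(\la)\ge\ord_\omega(\la)=1$. So \eqref{e crit} holds for $k=1$ and fails for $k=2$. Conversely, if $\la$ is an eigenvalue, then \eqref{e crit} gives $U_1^\mu(\la)<\infty$ and $N(\la+iy)\to0$. Since $|N'(\la+iy)|\le U_1^\mu(\la)$, we get $N(\la+iy)=O(y)$. Hence $yV(\la+iy)\not\to0$, and $\la$ is one of the $\la_j$.
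\end{proof}

\subsection{Restrictions at infinity}

Here we pass to the Neumann triplets of \cite[Section 2.3]{K}. For them, $M_\pm(z)=\int(t-z)^{-1}d\Sigma_\pm$, where $\int(1+|t|)^{-1}d\Sigma_\pm<\infty$ and $\Sigma_\pm(\R)=\infty$. Put
\[
\nu:=\Sigma_+-\Sigma_-,\qquad I(z):=\int_\R\frac{t\,d\nu(t)}{|t-z|^2}.
\]

\begin{lem}\label{l sign}
$|z|^2I(z)\to+\infty$ as $z\to\infty$ along the line $\im z=1$. If $L_q$ is bounded below, this holds as $z\to\infty$ in $\C$.
\end{lem}

\begin{proof}
Write $t\,d\nu=d\mu_1-d\mu_2$, where $d\mu_1=|t|(\chi_{\R_+}d\Sigma_++\chi_{\R_-}d\Sigma_-)$. By Lemma \ref{l tail}, all moments of $\mu_2$ are finite and $\mu_1(\R)=\infty$. By Fatou's lemma, the contribution of $\mu_1$ to $|z|^2I(z)$ tends to $+\infty$. The contribution of $\mu_2$ stays bounded. In the first case this follows from $|z|\le(1+|t|)|t-z|$, and in the second from the compactness of $\supp\mu_2$.
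\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{t sb}]
Only (A3) has to be checked. An eigenvalue $\la$ of large modulus is not a common atom of $\Sigma_\pm$. By \cite[Theorem 3.1]{K} (or Theorem \ref{t root}), it is then an atom of neither measure, $\int(t-\la)^{-1}d\nu=0$, and it has an eigenvector $f$ with both components equal to $(t-\la)^{-1}$. Writing $t=(t-\bar\la)+\bar\la$, we get $I(\la)=\bar\la[f,f]$. By Lemma \ref{l sign}, $[f,f]\ne0$ if $|\la|$ is large.

It follows that $\la$ is real. It is simple, since $(A_q-\la)g=f$ would imply $[f,f]=[g,(A_q-\la)f]=0$. Finally, eigenvectors for distinct real eigenvalues are $J$-orthogonal. So the vectors $f$ and $Jf/[f,f]$ form a biorthogonal system, and in a separable space such a system is at most countable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t gen}, (i)$\Rightarrow$(ii)]
Let $\int_1^\infty W(t)t^{-2}dt<\infty$. We exhibit an admissible $\kappa$ that satisfies \eqref{e decay} and is not realized. Replacing $W$ by $W+t^{2/3}$, we may assume that $W(t)/\sqrt t\to\infty$.

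For integers $|j|\ge2$, put $m_j:=\lceil|j|^{1/4}\rceil$ and $\tau_j:=e^{-2W(2|j|)}$. Let $\kappa=1$ at the points
\[
j+l/m_j\pm i\tau_j,\qquad0\le l<m_j,
\]
and $\kappa=0$ elsewhere. This function is admissible and satisfies \eqref{e decay}. Suppose that $\kappa=\kappa_{A_q}$.

\emph{Step 1: a lower bound for $\Sigma_+$.} Fix $j$ with $|j|$ large, write $m=m_j$, and put
\[
Q(z):=\prod_{l=0}^{m-1}\bigl((z-j-l/m)^2+\tau_j^2\bigr).
\]
The function $\Phi(z)=\int(t-z)^{-1}d\nu$ vanishes at all zeros of $Q$. Partial fractions give
\[
\int_\R\frac{d\nu}Q=0,\qquad\Phi(z)=Q(z)\int_\R\frac{d\nu(t)}{Q(t)(t-z)} .
\]
Take $z=j+i$. Then $|Q(z)|\le3^m$. Also $\im(z\Phi(z))=I(z)$, so $|\Phi(z)|\ge|j|^{-3}$ by Lemma \ref{l sign}. On $\R$ we have $Q\ge\tau_j^2(2m)^{-2m}$, and $Q(t)\ge9^{m-1}(|t-j|-1)^2$ for $|t-j|\ge4$. Therefore
\[
|j|^{-3}\le2\cdot3^m\int_\R\frac{d\Sigma_+}Q\le2\cdot3^m(2m)^{2m}\tau_j^{-2}\,\Sigma_+([j-4,j+4])+Cj^23^{-m}.
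\]
The last term is $o(|j|^{-3})$, and $m\log m=o(W(2|j|))$. So there is $j_1\ge8$ such that
\begin{equation}\label{e low}
\Sigma_+([j-4,j+4])\ge e^{-6W(2|j|)},\qquad|j|\ge j_1 .
\end{equation}

\emph{Step 2: \eqref{e low} is impossible for a spectral measure.} Let $\mathcal E$ be the set of generalized Fourier transforms of compactly supported functions in $L^2(\R_+)$. It is dense in $L^2(\R,d\Sigma_+)$. Each $F\in\mathcal E$ is entire and satisfies $|F(z)|\le C\exp(C|z|^{1/2})$.

Fix $t_0\in\supp\Sigma_+$, increase $j_1$ so that $j_1>|t_0|+5$, and put $d:=j_1+5$. By (F4), there is an entire function $\Psi$ of exponential type at most $1/(2d)$ such that $\Psi(t_0)\ne0$ and $|\Psi(t)|\le e^{-3W(4|t|)}$ on $\R$.

Let $F\in\mathcal E$ and $\|F\|_*^2:=\int_{|t|\ge j_1-4}|F|^2d\Sigma_+$. For $|j|\ge j_1$, let $t_j$ be a minimum point of $|F|$ on $[j-4,j+4]$. Since $|t_j|\ge|j|/2$, \eqref{e low} gives $|F(t_j)\Psi(t_j)|\le\|F\|_*$. The function $F\Psi$ is bounded on $\R$ and has type at most $1/(2d)$, and every real point is within $d$ of some $t_j$. By Bernstein's inequality, $\sup_\R|F\Psi|\le\|F\|_*+\frac12\sup_\R|F\Psi|$. That is,
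\[
\sup_\R|F\Psi|\le2\|F\|_* .
\]
Choose $F_k\in\mathcal E$ tending to $\chi_{[t_0-1,t_0+1]}$ in $L^2(\R,d\Sigma_+)$. Then $\|F_k\|_*\to0$, so $F_k\Psi\to0$ uniformly. Hence $\Psi=0$ a.e. with respect to $\Sigma_+$ near $t_0$. This contradicts $\Psi(t_0)\ne0$.
\end{proof}

\begin{rem}\label{r SL}
\textbf{(1)} For semi-bounded $JA$, the non-emptiness of $\rho(A)$ was proved in \cite{KK} (one turning point) and \cite[Theorem 4.5]{BP}. The compactness step in the proof of Theorem \ref{t res} is a qualitative form of the a priori estimates for regular problems in \cite{BCPQ}.

\textbf{(2)} The necessity of (A3) is known: it also follows from the local definitizability of $A_q$ at infinity \cite[Theorem 3.10]{KT}. Inverse spectral theory was used to build particular indefinite operators in \cite{KT,KK}.

\textbf{(3)} Creating eigenvalues by adding atoms to $-1/N$ is the Aronszajn-Donoghue mechanism. The two density arguments follow the classical treatment of weighted approximation by entire functions; see \cite[Chapter VI]{Ko}.
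\end{rem}

\section{Discussion}\label{s disc}

Theorem \ref{t main} suggests that every admissible function should be the multiplicity function of some $A_q$. Theorem \ref{t gen} shows that this is false, and locates the failure. One can prescribe all multiplicities under \eqref{e decay} if $W(t)=t/\log t$ for large $t$, and one cannot in general if $W(t)=t/\log^2t$ for large $t$.

Two questions are not settled here. First, Theorem \ref{t gen} is sharp in the scale of gauges, but it is not a criterion for an individual unbounded sequence of nonreal eigenvalues. Second, for $n\ge2$ we have found the Jordan structure at each point and all possible point spectra, but not all possible functions $\kappa_T$.

\appendix

\section{Appendix: Facts from function theory and inverse spectral theory}

\textbf{(F1)} (See \cite[Chapter I]{Ga}.) Let $\varphi\ge0$ be harmonic in $\C_+$, with $\varphi(iy)\le c/y$. Then $\varphi$ is the Poisson integral of a measure of mass at most $\pi c$. So the integrals of $\varphi$ over horizontal lines, and the integral of its boundary values, are at most $\pi c$.

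\medskip\noindent
\textbf{(F2)} (Smirnov; see \cite[Chapter II]{Ga}.) If $G\in H^\infty$, $O$ is an outer function, and $OG\in L^p(\R)$, then $OG\in H^p$. This applies to $O=\sqrt z$ and to $O=(z-\la)^{-k}$, $\la\in\R$. If $h\in H^2$, then $h(\la+iy)=O(y^{-1/2})$. If $h\in H^1$, then $h(z)=\pi^{-1}\int(t-z)^{-1}\im h(t)\,dt$.

\medskip\noindent
\textbf{(F3)} (A special case of the Gelfand-Levitan theorem; see \cite{GL,LG} and \cite[Chapter 2]{Lev}.) Let $\Sigma$ be a positive absolutely continuous measure on $\R$. Assume that $d\Sigma-\pi^{-1}\sqrt{t^+}\,dt$ has finite total variation and that $\int_{-\infty}^0e^{x\sqrt{|t|}}d\Sigma<\infty$ for all $x>0$. Then there is a real $q\in L^1_{\loc}[0,\infty)$ such that
\[
(\mathcal Ff)(t)=\int_0^\infty f(x)s(x,t)\,dx
\]
defines an isometry of $L^2(\R_+)$ into $L^2(\R,d\Sigma)$. Here $-s''+qs=ts$, $s(0)=0$, and $s'(0)=1$. The transforms of compactly supported functions form the same set as for $q=0$. Besides, for any real $q\in L^1_{\loc}[0,\infty)$, the Dirichlet Weyl function satisfies $M(iy)=i\sqrt{iy}+o(1)$ as $y\to+\infty$ \cite{At}.

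\medskip\noindent
\textbf{(F4)} (Paley-Wiener, Ingham; see \cite[Chapter IV]{Ko}.) Let $W_1\ge0$ be nondecreasing on $[0,\infty)$, with $\int_1^\infty W_1(t)t^{-2}dt<\infty$. For each $\eta>0$ there is an entire $\Psi\not\equiv0$ of exponential type at most $\eta$ such that $|\Psi(t)|\le e^{-W_1(|t|)}$ on $\R$. Dividing by a power of $z-t_0$ and by a constant, one can make $\Psi(t_0)\ne0$ at a given point $t_0$.

\end{document}
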